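\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\setlist[enumerate,1]{label=\textup{(\roman*)},itemsep=0pt}

\title{\bf\large Rigidity of integer hypertilings in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

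\begin{abstract}
Demonet, Plamondon, Rupel, Stella, and Tumarkin proved that a positive integer array of dimension at least three whose plane cross sections are $\mathrm{SL}_2$-tilings must consist of Fibonacci numbers. We solve the corresponding problem for tame cross sections of every dimension, with hyperdeterminants in place of determinants. For $2\leq r<d$, there is a tame positive integer array on $\Z^d$ whose parallel $r$-dimensional unit blocks have equal nonzero hyperdeterminants if and only if $r\leq 3$ or $(r,d)=(4,5)$. We list all such arrays, in terms of units of real quadratic fields. The hyperdeterminants can all equal $1$ precisely when $r=2$ or $(r,d)=(3,4)$, and in the second case there are infinitely many essentially different examples. The main step uses Thue's theorem and holomorphic forms on a singular Calabi--Yau variety to produce a continuous symmetry of the underlying tensor.
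\end{abstract}

\section{Introduction}

The aim of this paper is to decide how far the theory of integer tilings can be carried into higher dimensions by imposing conditions on cross sections. Conway and Coxeter's friezes \cite{CC} and the $\mathrm{SL}_2$-tilings of Assem, Reutenauer, and Smith \cite{ARS} are plentiful. In contrast, Demonet, Plamondon, Rupel, Stella, and Tumarkin \cite{DPRST} showed that, for $d\geq 3$, the only positive integer arrays on $\Z^d$ whose plane cross sections are all $\mathrm{SL}_2$-tilings are the translates of the Fibonacci array $F_{2(i_1+\dots+i_d)-1}$.

Karpenkov, Short, van Son, and Zabolotskii \cite{KSVZ} recovered a large supply of examples in dimension three by using Cayley's hyperdeterminant. They described their tame \emph{hypertilings} by means of Bhargava cubes \cite{Bh} and triples of paths in Farey graphs. Hyperdeterminants exist in every dimension, so the question of \cite{DPRST} can now be put for any pair $r<d$: which $d$-dimensional arrays have tame hypertilings as their $r$-dimensional cross sections? We answer this question for all $r$ and $d$. Only the case $r=2$ appears to have been treated before. For \emph{vanishing} hyperdeterminants there is a related question about consistency of discrete equations, studied by Tsarev and Wolf \cite{TW}.

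\subsection{Hypertilings of type $(r,d)$}

By a \emph{tensor of order $r$} we mean a multilinear form $T(x_1,\dots,x_r)$ in $r$ vectors $x_a\in\C^2$, or equivalently its $2\times\dots\times2$ array of coefficients. A \emph{singular point} of $T$ is a point of $(\PP^1)^r$ at which all $2r$ partial derivatives of $T$ vanish, and $T$ is \emph{degenerate} if it has one. For $r\geq2$, the degenerate tensors are the zeros of an irreducible polynomial $\Det$ with coprime integer coefficients, the \emph{hyperdeterminant} \cite[Chapter~14]{GKZ}. Its degree $D=D_r$ is even, and
\begin{equation}\label{eq:cov}
\Det\big(T\circ(g_1,\dots,g_r)\big)=(\det g_1\dotsm\det g_r)^{D/2}\Det T
\end{equation}
for 2-by-2 matrices $g_a$. We choose the sign so that $\Det$ is the determinant when $r=2$ and Cayley's hyperdeterminant when $r=3$. For larger $r$ either sign will do.

Let $\M\colon\Z^d\longrightarrow\Z$ be an array with entries $m(i)$, where $i=(i_1,\dots,i_d)$, and let $e_1,\dots,e_d$ be the standard basis of $\Z^d$. For $I\subseteq\{1,\dots,d\}$, an \emph{$I$-block} of $\M$ is the tensor with coefficients $m(i+\sum_{a\in I}\eta_ae_a)$, for $\eta\in\{0,1\}^I$ and some fixed $i$. The \emph{layer} $\M_a(n)$ is the array on $\Z^{d-1}$ obtained by setting $i_a=n$. We assume throughout that $2\leq r<d$.

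\begin{definition}
The array $\M$ is a \emph{hypertiling of type $(r,d)$} if, for each set $I$ of size $r$, all $I$-blocks have the same nonzero hyperdeterminant $N_I$. It is \emph{tame} if there are rationals $\lambda_a(n)$ with
\begin{equation}\label{eq:tame}
\M_a(n-1)+\M_a(n+1)=\lambda_a(n)\M_a(n),\quad\text{for all $a$ and $n$.}
\end{equation}
It is \emph{proper} if it has infinitely many different layers in each direction, and \emph{positive} if all its entries are positive.
\end{definition}

Condition \eqref{eq:tame} is the recurrence form of tameness from \cite[Theorems~3.2 and~8.4]{KSVZ}. For a positive array it says only that each plane cross section has constant 2-by-2 determinant (Lemma~\ref{lem:planes}). Positive tame hypertilings are always proper (Lemma~\ref{lem:units}).

Our first main result determines which types occur.

\begin{maintheorem}\label{thmA}
There is a proper tame hypertiling of type $(r,d)$ if and only if $r\leq3$ or $(r,d)=(4,5)$. In each of these cases there is a positive one.
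\end{maintheorem}

Here is an example of the exceptional type $(4,5)$, in terms of Lucas numbers:
\begin{equation}\label{eq:lucas}
m(i)=L_{2n_1}+L_{2n_2}+L_{2n_3}+2L_{2n_4},\qquad n_a=(i_1+\dots+i_5)-2i_a-2i_5 .
\end{equation}

Properness excludes arrays that merely repeat a finite pattern. For instance, let $r$ be even and take a general integer array on $\{0,1\}^{r+1}$ that is invariant under the antipodal map. Opposite faces have equal nonzero hyperdeterminants, so extending by \eqref{eq:tame} with $\lambda_a(n)=0$ gives a periodic tame hypertiling of type $(r,r+1)$.

\subsection{Positive hypertilings}

Our second main result lists the positive examples. By a \emph{quadratic unit} we mean a root of $x^2-tx+1$, for some integer $t\geq3$. Given quadratic units $\eps_1,\dots,\eps_d$, we write
\[
z_a=\eps_a^{\,i_a},\qquad z=z_1z_2\dotsm z_d,\qquad u_a=\frac{z}{z_a^2z_d^2}\quad(a<d).
\]

\begin{maintheorem}\label{thmB}
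An integer array on $\Z^d$ is a positive tame hypertiling of type $(r,d)$ if and only if, after a permutation of the coordinates, one of the following holds for some quadratic units $\eps_1,\dots,\eps_d$.
\begin{enumerate}
\item We have $r\in\{2,3\}$ and $m(i)=\alpha z+\alpha'z^{-1}$, for real numbers $\alpha,\alpha'>0$.
\item We have $(r,d)=(3,4)$ or $(4,5)$ and
\[
m(i)=\sum_{a=1}^r\big(\alpha_au_a+\alpha_a'u_a^{-1}\big),
\]
for real numbers $\alpha_a,\alpha_a'\geq0$. The numbers $\mu_a=\sqrt{\alpha_a\alpha_a'}$ satisfy $\mu_1\pm\dots\pm\mu_r\neq0$ for every choice of signs, and they are all nonzero if $r=4$.
\end{enumerate}
\end{maintheorem}

Integer arrays of these forms are easy to produce. Take the $\eps_a$ from one real quadratic field, and let each pair $\alpha_a,\alpha_a'$ consist of conjugate totally positive integers of that field.

The Fibonacci array has $N_I=1$ for all $I$. Our third result shows that there is exactly one more type in which this can happen.

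\begin{maintheorem}\label{thmC}
There is a positive tame hypertiling of type $(r,d)$ with every $N_I$ equal to $\pm1$ if and only if $r=2$ or $(r,d)=(3,4)$. For type $(3,4)$ there are infinitely many with every $N_I$ equal to $1$, even up to translations, reflections, and permutations of the coordinates.
\end{maintheorem}

For example, every 2-by-2-by-2 block of the four-dimensional array
\begin{equation}\label{eq:fib}
m(i,j,k,l)=F_{2(i+j)-1}F_{2(k+l)-1}+F_{2(i-j+k-l)+1}
\end{equation}
has Cayley hyperdeterminant $1$, in each of the four orientations. All its three-dimensional cross sections are therefore tame $1$-hypertilings in the sense of \cite{KSVZ}.

The proofs run as follows. As in \cite{KSVZ}, a tame hypertiling is a tensor evaluated along Farey paths. Each path solves a Thue equation infinitely often, so each pencil of slices of the tensor has at most two degenerate members (Section~\ref{sec:paths}). For $r\geq4$ we attach a variety to the tensor by the construction that Bhargava and Ho \cite{BH} use for genus one curves and Bhargava, Ho, and Kumar \cite{BHK} use for K3 surfaces. It is a familiar principle that a family over $\PP^1$ with at most two singular fibres has locally constant periods; see \cite{VZ} for much stronger results of this kind. Our variety has $r$ such fibrations, and comparing them yields a vector field (Section~\ref{sec:sym}). This reduces the problem to a question about vertices of a cube, which we answer in Sections~\ref{sec:A} and~\ref{sec:B}. Theorem~\ref{thmC} is proved in Section~\ref{sec:C}.

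We do not classify hypertilings that are not tame. These exist: in \eqref{eq:fib}, one may replace $i$ by any function of $i$ with steps $\pm1$.

\section{Paths and binary forms}\label{sec:paths}

We start by justifying our description of tameness for positive arrays.

\begin{lemma}\label{lem:planes}
A positive integer array is tame if and only if, within each plane cross section, all 2-by-2 blocks have the same determinant.
\end{lemma}
\begin{proof}
Let $(p_n)$ and $(q_n)$ be adjacent parallel lines of entries. The equation $p_{n-1}q_n-p_nq_{n-1}=p_nq_{n+1}-p_{n+1}q_n$ is equivalent to $(p_{n-1}+p_{n+1})/p_n=(q_{n-1}+q_{n+1})/q_n$. Any two parallel lines are joined by a chain of adjacent ones, and the lemma follows.
\end{proof}

A \emph{path} is a sequence $\gamma\colon\Z\longrightarrow\Z^2$ for which $\det(\gamma(n),\gamma(n+1))$ is a positive constant $R$. This is a path in the Farey graph $\mathscr{F}_R$ of \cite{KSVZ}, and the next lemma is a weak form of \cite[Theorem~D]{KSVZ} in $d$ dimensions.

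\begin{lemma}\label{lem:paths}
Let $\M$ be a tame hypertiling of type $(r,d)$. Then the layers $\M_a(0)$ and $\M_a(1)$ are linearly independent for each $a$, and there are paths $\gamma_1,\dots,\gamma_d$ and a rational tensor $T$ of order $d$ with
\[
m(i)=T\big(\gamma_1(i_1),\dots,\gamma_d(i_d)\big).
\]
\end{lemma}
\begin{proof}
If the two layers were dependent, then some $I$-block with $a\in I$ and $|I|=r$ would have a linear form in $x_a$ as a factor. It would be fixed by a singular matrix $g_a$, so \eqref{eq:cov} would give $N_I=0$.

Define $\gamma_a(n)\in\Q^2$ by $\gamma_a(0)=(1,0)$, $\gamma_a(1)=(0,1)$, and the recurrence \eqref{eq:tame}. Consecutive terms have determinant $1$. Let $T$ be the restriction of $\M$ to $\{0,1\}^d$. The stated formula holds because both sides obey the same recurrences and agree on $\{0,1\}^d$. The entries of $\gamma_a(n)$ are the coordinates of the integer array $\M_a(n)$ in the basis $\M_a(0),\M_a(1)$, so by Cramer's rule their denominators are bounded. It remains to clear these denominators and rescale $T$.
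\end{proof}

Let us call a nonzero rational binary quadratic form \emph{hyperbolic} if its discriminant is positive and not a rational square, and \emph{parabolic} if its discriminant is zero. A \emph{slice} of a tensor is obtained by fixing some of its arguments.

\begin{definition}
A rational tensor $T$ of order $d$ is \emph{$r$-admissible} if there are hyperbolic or parabolic forms $Q_1,\dots,Q_d$ with the following property. For each set $I$ of size $r$ there is a constant $c_I\neq0$ such that the slice $T_I$ obtained by fixing the vectors $x_b$ with $b\notin I$ satisfies
\begin{equation}\label{eq:adm}
\Det T_I=c_I\prod_{b\notin I}Q_b(x_b)^{D/2}.
\end{equation}
We write $Z_a\subset\PP^1$ for the zero set of $Q_a$.
\end{definition}

\begin{lemma}\label{lem:thue}
If $\M$ is proper, then the tensor $T$ of Lemma~\ref{lem:paths} is $r$-admissible, and $|Q_a|$ is a nonzero constant along $\gamma_a$.
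\end{lemma}
\begin{proof}
The left side of \eqref{eq:adm} is a form of degree $D$ in each $x_b$. By \eqref{eq:cov}, it takes a single nonzero value as the vectors $x_b$ range over the paths $\gamma_b$.

Given $a$, choose $I$ with $a\notin I$, and fix the other $x_b$ at vertices of their paths. We obtain a rational binary form $f_a$ of degree $D$ that takes one nonzero value at infinitely many integer points. By Thue's theorem \cite{Th}, this is impossible for a form with three or more distinct linear factors over $\C$. It is also impossible for a product of positive powers of two independent rational linear forms, and for a power of a definite quadratic form. So $f_a$ is a multiple of $Q_a^{D/2}$, with $Q_a$ hyperbolic or parabolic.

A line through the origin contains at most two vertices of $\gamma_a$, so $\gamma_a$ has infinite image in $\PP^1$. Hence $\Det T_I/\prod Q_b^{D/2}$ is a rational function on $(\PP^1)^{d-r}$ that is constant on a Zariski dense set. This gives \eqref{eq:adm}.
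\end{proof}

We record some consequences of the definition. If $d>r+1$, then fixing $x_b$ at a rational point outside $Z_b$ gives an $r$-admissible tensor of order $d-1$. If $d=r+1$ and $x$ is a singular point of $T$, then the slice at each $x_a$ is degenerate. Therefore
\begin{equation}\label{eq:finite}
\text{for $d=r+1$, all singular points of $T$ lie in the finite set $Z_1\times\dots\times Z_d$.}
\end{equation}

Suppose that every $Q_a$ is hyperbolic. Then $Q_a$ is a multiple of $x_a^+x_a^-$, where $x_a^+$ and $x_a^-$ are conjugate linear forms over a real quadratic field, and we can write
\[
T=\sum_{s\in\{\pm1\}^d}c_s\,x_1^{s_1}\dotsm x_d^{s_d},
\]
where the superscripts are labels. The \emph{support} of $T$ is $S=\{s:c_s\neq0\}$. The support of a general rational slice is the corresponding projection of $S$. By \emph{relabelling} we mean permuting the indices $a$ and interchanging some pairs $x_a^+,x_a^-$. The points of $Z_1\times\dots\times Z_d$ will be called \emph{corners}.

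\section{A continuous symmetry}\label{sec:sym}

Let $\xi_a\in\mathfrak{sl}_2(\C)$ span the line of matrices that annihilate $Q_a$, and let it act on tensors as a derivation in the variable $x_a$. It is semisimple if $Q_a$ is hyperbolic and nilpotent if $Q_a$ is parabolic. In the hyperbolic case we scale it so that $\xi_ax_a^\pm=\pm x_a^\pm$.

\begin{theorem}\label{thm:sym}
Let $r\geq4$, and let $T$ be an $r$-admissible tensor of order $d=r+1$. Then there are nonzero complex numbers $w_1,\dots,w_d$ with $(w_1\xi_1+\dots+w_d\xi_d)T=0$.
\end{theorem}

We use three standard facts about a smooth projective morphism $\pi\colon W\longrightarrow C$ onto a smooth connected complex algebraic curve.
\begin{enumerate}[label=(H\arabic*),leftmargin=35pt]
\item The identity component of the Zariski closure of the monodromy group of $R^k\pi_*\Q$ is semisimple \cite[Corollaire~4.2.9]{De}.
\item If $\widetilde W$ is a smooth compactification of $W$, then $H^k(\widetilde W,\Q)$ maps onto the monodromy invariants in the $k$th cohomology of a fibre. The Hodge components of a flat global section of $R^k\pi_*\C$ are flat \cite[4.1.1 and~4.1.2]{De}.
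\item The Gauss--Manin connection is algebraic, is defined over any field over which $\pi$ is defined, and has regular singularities \cite{Ka}.
\end{enumerate}

We also need the Koszul resolution of a codimension two complete intersection $Y=\{A=B=0\}$ of multilinear forms in $(\PP^1)^n$, where $n\geq3$:
\[
0\longrightarrow\OO(-2,\dots,-2)\longrightarrow\OO(-1,\dots,-1)^2\longrightarrow\OO\longrightarrow\OO_Y\longrightarrow0 .
\]
The bundle $\OO(-1,\dots,-1)$ has no cohomology, and $\OO(-2,\dots,-2)$ has cohomology only in degree $n$. So $Y$ is connected and $H^j(Y,\OO_Y)=0$ for $0<j<\dim Y$. After twisting by $\OO(1,\dots,1)$, we see that the multilinear forms vanishing on the scheme $Y$ are spanned by $A$ and $B$. By adjunction, $Y$ has trivial canonical sheaf.

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Write $T=pA+qB$, where $x_d=(p,q)$, and let
\[
V=\{A=B=0\}\subset(\PP^1)^r .
\]
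A point $(x,x_d)$ is a singular point of $T$ if and only if $x\in V$ and $p\,dA+q\,dB=0$ at $x$. By \eqref{eq:finite}, the differentials $dA$ and $dB$ are independent at all but finitely many points of $V$. Hence $V$ is a complete intersection of dimension $r-2\geq2$ with isolated singularities. It is therefore normal and, being connected, irreducible. Let $\omega$ be a nowhere vanishing $(r-2)$-form on its smooth locus, defined over $\Q$. Let $\widetilde V\longrightarrow V$ be a projective resolution that is an isomorphism over the smooth locus. Put $k=r-3\geq1$.

For $a\leq r$, let $C_a=\PP^1\setminus Z_a$, and let $\pi_a\colon V_a\longrightarrow C_a$ be the restriction of the $a$th projection to the part of $V$ over $C_a$. The slices of $T$ at points of $C_a$ are nondegenerate, so $dA$ and $dB$ remain independent when restricted to the fibres of the projection. Hence $\pi_a$ is smooth and projective. Its fibres are connected, have dimension $k$, and have trivial canonical bundle. With $x_a=(x,y)$, the form
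\[
\eta_a=\frac{x\,dy-y\,dx}{Q_a(x,y)}
\]
has no zeros or poles on $C_a$. We can therefore write $\omega=\eta_a\wedge\sigma_a$ on $V_a$, where $\sigma_a$ is a nowhere vanishing section of the line bundle $\pi_{a*}\Omega^k_{V_a/C_a}$, defined over $\Q$.

\smallskip\emph{Step 1: $\sigma_a$ is flat.}
The fundamental group of $C_a$ is cyclic, so the monodromy is finite, by (H1). Applying (H2) on a finite cover shows that the Hodge decomposition is flat. Thus $\nabla\sigma_a=\psi\otimes\sigma_a$, for a regular 1-form $\psi$ on $C_a$. By (H3), $\psi$ is defined over $\Q$ and has at most simple poles at the points of $Z_a$. Its residues are rational, because the monodromy is finite. Now $Z_a$ is either one point or two Galois conjugate points, and in the second case the two residues are conjugate, hence equal. The residues sum to zero, so they vanish. Therefore $\psi$ is holomorphic on $\PP^1$, and $\psi=0$.

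By (H2), the restriction of $\sigma_a$ to one fibre comes from a class in $H^k(\widetilde V,\C)$. Restriction respects Hodge types, so we may take this class to be a holomorphic $k$-form $\theta_a$ on $\widetilde V$. By flatness, $\theta_a$ restricts to $\sigma_a$ on every fibre. Hence
\begin{equation}\label{eq:theta}
\omega=\eta_a\wedge\theta_a .
\end{equation}

\smallskip\emph{Step 2: $H^0(\widetilde V,\Omega^k)$ has dimension one.}
It is enough to show that a holomorphic $k$-form $\theta$ that restricts to zero on one fibre of $\pi_a$ is zero. By flatness, $\theta$ restricts to zero on all fibres, so on $V_a$ it is a section of $\pi_a^*\Omega^1_{C_a}\otimes\Omega^{k-1}_{V_a/C_a}$. If $k\geq2$, then the fibres have no nonzero holomorphic $(k-1)$-forms, by the Koszul resolution and Hodge symmetry, so $\theta=0$. If $k=1$, then $\theta$ is the pullback of a rational 1-form on $\PP^1$. A pole of that form would pull back to a pole on $\widetilde V$, so again $\theta=0$.

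\smallskip\emph{Step 3: the vector field.}
Let $\theta$ span $H^0(\widetilde V,\Omega^k)$. Then $\theta=\kappa_a\theta_a$ for nonzero constants $\kappa_1,\dots,\kappa_r$. Define a vector field $\zeta$ on the smooth locus of $V$ by $\iota_\zeta\omega=\theta$. By \eqref{eq:theta},
\[
\eta_a(\zeta)\,\omega=\eta_a\wedge\iota_\zeta\omega=\kappa_a\,\omega,
\]
so $\eta_a(\zeta)=\kappa_a$. The vector field on $\PP^1$ dual to $\eta_a$ is induced by a nonzero multiple of $\xi_a$. Consequently, $\zeta$ is the restriction of the vector field on $(\PP^1)^r$ induced by $\xi=w_1\xi_1+\dots+w_r\xi_r$, for some nonzero constants $w_a$.

The flow of $\xi$ preserves $V$, so $\xi$ preserves the span of $A$ and $B$. It follows that $(\xi+\xi')T=cT$, for some scalar $c$ and some $\xi'\in\mathfrak{sl}_2(\C)$ acting on $x_d$. Thus $T\circ(g_1,\dots,g_d)=e^{ct}T$ for a one-parameter subgroup $(g_1(t),\dots,g_d(t))$ of $\mathrm{SL}_2(\C)^d$. From \eqref{eq:cov} and \eqref{eq:adm} we obtain
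\[
(Q_a\circ g_a)^{D/2}=e^{cDt}Q_a^{D/2},\quad\text{for $a=1,\dots,d$.}
\]
Taking $a=1$ gives $c=0$, and then taking $a=d$ shows that $\xi'=w_d\xi_d$ for some $w_d$.

We have shown that the vector space of solutions $w$ of $(\sum w_a\xi_a)T=0$ is not contained in the hyperplane $w_a=0$, for any $a\leq r$. Interchanging the roles of the indices $1$ and $d$ gives the same conclusion for $a=d$. A general solution then has no zero entry.
\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{sec:A}

For $d=r+1$, let $S_r\subset\{\pm1\}^d$ consist of the $r$ vectors with minus signs in positions $a$ and $d$ only, for $a=1,\dots,r$, together with their negatives. A tensor with support in $S_r$ has the form
\begin{equation}\label{eq:star}
T=x_d^-\sum_{a=1}^r\alpha_a\,x_a^-\prod_{b\leq r,\,b\neq a}x_b^+\;+\;x_d^+\sum_{a=1}^r\alpha_a'\,x_a^+\prod_{b\leq r,\,b\neq a}x_b^- .
\end{equation}

\begin{theorem}\label{thm:big}
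Let $r\geq4$, and let $T$ be an $r$-admissible tensor of order $d>r$. Then $(r,d)=(4,5)$, every form $Q_a$ is hyperbolic, and the support of $T$ is $S_4$ after relabelling.
\end{theorem}
\begin{proof}
We assume until the last step that $d=r+1\geq5$. By \eqref{eq:finite}, $T$ has only finitely many singular points, and all our contradictions will come from this fact. Let $w_1,\dots,w_d$ be given by Theorem~\ref{thm:sym}.

\smallskip\emph{Step 1: no form is parabolic.}
Suppose that $Q_1,\dots,Q_p$ are parabolic and the others are hyperbolic, where $p\geq1$. By the Jordan decomposition, $w_1\xi_1+\dots+w_p\xi_p$ annihilates $T$. In suitable affine coordinates $t_1,\dots,t_p$ on the first $p$ factors, this operator is $\partial/\partial t_1+\dots+\partial/\partial t_p$. It is the lowering operator for an action of $\mathfrak{sl}_2$ in which a monomial of degree $j$ has weight $2j-p$. A vector annihilated by the lowering operator has no components of positive weight, so $T$ has degree at most $p/2$ in $t_1,\dots,t_p$. In the opposite chart, with coordinates $y_a=1/t_a$, this says that $T$ vanishes to order at least $p/2$ along $y_1=\dots=y_p=0$.

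If $p=1$, then $T=y_1A$, and if $p=2$, then $T=(y_2-y_1)A+y_1y_2B$. Here $A$ and $B$ are multilinear in the remaining $d-p\geq3$ vectors, and $T$ is singular along $y_1=y_p=A=0$. If $3\leq p<d$, then $T$ is singular along $y_1=\dots=y_p=0$. If $p=d$, then every monomial of $T$ has degree at least $3$, so $T$ is singular along the $y_1$-axis. Each of these sets is infinite.

\smallskip\emph{Step 2: the support.}
All the forms are now hyperbolic, and $w\cdot s=0$ for each $s$ in the support $S$. These equations have rational coefficients, so they have a real solution with no zero entry. After relabelling, we may assume that every $w_a$ is positive. Identify $s$ with the set $J=\{a:s_a=-1\}$, and call $\sum_{a\in J}w_a$ its weight. Each $J\in S$ has half the total weight. In the chart $y_a=x_a^-/x_a^+$, the set $J$ contributes the monomial $\prod_{a\in J}y_a$.

The $y_a$-axis does not consist of singular points, so for each $a$ there is $J\in S$ with $|J\setminus\{a\}|\leq1$. Suppose that $S$ contains a singleton $\{b\}$. The only other set of the same weight is the complement of $\{b\}$. Choose four indices other than $b$, set $x^+=0$ for two of them, and set $x^-=0$ for the other two. This gives infinitely many singular points.

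So $S$ contains no singleton, and each index lies in a two-element member of $S$. Two disjoint pairs would exhaust the total weight, which is impossible as $d\geq5$. Pairs that meet one another and cover more than three points have a common element, which we may take to be $d$. Hence $\{a,d\}\in S$ for all $a\leq r$. It follows that $w$ is proportional to $(1,\dots,1,r-2)$. The sets with half the total weight are then the pairs $\{a,d\}$ and their complements, so $S\subseteq S_r$.

Applying the same reasoning to the $a$th axis at the opposite corner, for $a\leq r$, gives a member of $S$ whose complement has at most one element other than $a$. That complement can only be $\{a,d\}$. Hence $S=S_r$.

\smallskip\emph{Step 3: $r=4$.}
In our chart, \eqref{eq:star} reads
\[
T=y_d\sum_{a=1}^r\alpha_ay_a+\sum_{a=1}^r\alpha_a'\prod_{b\leq r,\,b\neq a}y_b .
\]
This vanishes to second order along the linear space $y_d=y_1=y_2=y_3=\sum\alpha_ay_a=0$, which has dimension $r-4$. So $r=4$.

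\smallskip\emph{Step 4: larger $d$.}
Slicing shows that $r=4$ for every $d>r$, and that all forms $Q_a$ are hyperbolic. It also reduces the remaining cases to $d=6$. Each projection of $S$ to five coordinates is then a relabelling of $S_4$.

On $S_4$, each coordinate is a linear function of the other four. So $S$ is the image of $S_4$ under an injective linear map, and it consists of four antipodal pairs. Choose one vector from each pair, and assign to each index $a$ the product of the four $a$th entries. This splits the six indices into two classes, and the splitting does not depend on the choices or on interchanges $x_a^+\leftrightarrow x_a^-$. For $S_4$ the classes have sizes $4$ and $1$. But there is no way to split six indices so that every five of them split into sizes $4$ and $1$. Hence $d=5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The restriction on $(r,d)$ follows from Lemma~\ref{lem:thue} and Theorem~\ref{thm:big}. For existence, take $L_{2(i_1+\dots+i_d)}$ when $r\leq3$, and take \eqref{eq:lucas} when $(r,d)=(4,5)$. These arrays are clearly proper. They have the forms listed in Theorem~\ref{thmB}, with $\eps_a=(3+\sqrt5)/2$ and, in the second case, $(\mu_1,\dots,\mu_4)=(1,1,1,2)$. We verify directly in the next section that all integer arrays of those forms are tame hypertilings.
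\end{proof}

\section{Positive hypertilings}\label{sec:B}

In this section we prove Theorem~\ref{thmB}. First we see what positivity implies about the paths.

\begin{lemma}\label{lem:units}
Let $\M$ be a positive tame hypertiling. Then $\M$ is proper, and every form $Q_a$ is hyperbolic. Furthermore, the forms $x_a^\pm$ can be scaled so that $x_a^\pm(\gamma_a(n))=\eps_a^{\pm n}$ for a quadratic unit $\eps_a$, and then every coefficient $c_s$ is nonnegative.
\end{lemma}
\begin{proof}
Each line of entries of $\M$ in direction $a$ is given by a linear form evaluated along $\gamma_a$. By Lemma~\ref{lem:paths}, two of these forms are independent. So $\gamma_a$ lies in a sector of angle less than $\pi$, and the argument of $\gamma_a(n)$ strictly increases with $n$. The vertices are therefore distinct, and $\M$ is proper.

As $n\to\pm\infty$, the vertices tend to infinity and their directions tend to two rays, which are neither equal nor opposite. Since $|Q_a|$ is constant along the path, $Q_a$ vanishes on both rays. Hence $Q_a$ is hyperbolic, and $x_a^+$ and $x_a^-$ have constant signs along the path. Divide these forms by their (conjugate) values at $\gamma_a(0)$. In the resulting coordinates, $\gamma_a(n)=(\rho_n,\rho_n^{-1})$ with $\rho_n>0$ and $\rho_0=1$.

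The path condition says that $\rho_{n+1}/\rho_n-\rho_n/\rho_{n+1}$ is a nonzero constant, so $\rho_n=\eps_a^n$ for some $\eps_a\neq1$. All powers of $\eps_a$ lie in the finitely generated group $x_a^+(\Z^2)$, so $\eps_a$ is an algebraic integer, and its conjugate is $\eps_a^{-1}$. Thus $\eps_a$ is a quadratic unit.

Finally, $m(i)=\sum_sc_s\prod_a\eps_a^{s_ai_a}$. Fix $s$, divide by $\prod_a\eps_a^{s_ai_a}$, and let each $\eps_a^{s_ai_a}$ tend to infinity. The limit is $c_s$, so $c_s\geq0$.
\end{proof}

Next we find the supports in the cases not covered by Theorem~\ref{thm:big}.

\begin{lemma}\label{lem:small}
Let $r\in\{2,3\}$, and let $T$ be an $r$-admissible tensor of order $d$ with every $Q_a$ hyperbolic. If $(r,d)=(3,4)$, then $S\subseteq S_3$ after relabelling. Otherwise $S$ is a pair of antipodal vectors.
\end{lemma}
\begin{proof}
Suppose that $(r,d)=(2,3)$, and write $T=x_1^+A+x_1^-B$. By \eqref{eq:adm}, the matrices $A$ and $B$ are singular and $A+B$ is not. So $T=x_1^+\ell_2\ell_3+x_1^-\ell_2'\ell_3'$, where $\ell_a$ and $\ell_a'$ are independent linear forms in $x_a$. The slice at $x_a$ has determinant proportional to $\ell_a\ell_a'$, so $\ell_a$ and $\ell_a'$ are multiples of $x_a^+$ and $x_a^-$ in some order. Hence $S$ is an antipodal pair. For $r=2$ and larger $d$, slicing shows that each projection of $S$ to three coordinates is an antipodal pair, so $S$ is one too.

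Suppose that $(r,d)=(3,4)$. We claim that $T$ is degenerate. Otherwise, the variety $V\subset(\PP^1)^3$ defined as in Section~\ref{sec:sym} is a smooth connected curve of genus one. Its first projection has degree two and is unramified outside the two points of $Z_1$, contrary to the Riemann--Hurwitz formula.

By \eqref{eq:finite}, $T$ is singular at a corner, which after relabelling is $x_1^-=\dots=x_4^-=0$. Every $s\in S$ then has at least two minus signs, so $s_1+\dots+s_4\leq0$. The Galois group of the field generated by the roots of the $Q_a$ permutes $S$, because $T$ is rational. It acts on each coordinate by a nontrivial sign character, so each orbit sums to zero. Therefore $s_1+\dots+s_4=0$ for all $s\in S$; that is, $S\subseteq S_3$.

Suppose that $r=3$ and $d\geq5$. Let $K$ be the set of positions in which two members of $S$ differ. By the previous case, $K$ meets every set of four indices in an even number of elements. If $a\in K$ and $b\notin K$, then adjoining the same three other indices to $a$ and to $b$ gives a contradiction. So any two members of $S$ are equal or antipodal. Since \eqref{eq:adm} fails when $|S|\leq1$, the lemma follows.
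\end{proof}

It remains to decide when a tensor with support $S_4$ has nondegenerate slices.

\begin{lemma}\label{lem:five}
Let $T$ be given by \eqref{eq:star}, with $r=4$ and all $\alpha_a,\alpha_a'>0$, and let $\mu_a=\sqrt{\alpha_a\alpha_a'}$. The slices of $T$ at all points $x_a$ with $x_a^+x_a^-\neq0$, for $a=1,\dots,5$, are nondegenerate if and only if $\mu_1\pm\mu_2\pm\mu_3\pm\mu_4\neq0$ for every choice of signs.
\end{lemma}
\begin{proof}
We have $(\xi_1+\dots+\xi_4+2\xi_5)T=0$. At a singular point of the slice at $x_a$, both $T$ and the terms $\xi_bT$ with $b\neq a$ vanish, so $\xi_aT$ vanishes too. If $x_a^+x_a^-\neq0$, then Euler's identity shows that the point is a singular point of $T$. So the condition on slices holds if and only if every singular point of $T$ is a corner.

Write $T=x_5^-A+x_5^+B$. We must find the points of $(\PP^1)^4$ at which $A=B=0$ and $dA$ and $dB$ are dependent. Let $n^\pm$ be the number of indices $a\leq4$ with $x_a^\pm=0$. If $n^+=1$, then $A\neq0$, and if $n^-=1$, then $B\neq0$. If $n^+=n^-=2$, then $dA$ and $dB$ are nonzero and involve disjoint sets of variables. In all other cases $n^+=0$ or $n^-=0$. By symmetry we may assume that $n^+=0$, so that
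\[
A=\sum_a\alpha_ay_a,\qquad B=\sum_a\alpha_a'\prod_{b\neq a}y_b .
\]
If $n^-=2$, then $dB$ involves exactly two variables whereas $dA$ involves all four. If $n^-=3$, then $A\neq0$. If $n^-=4$, then $dB=0$ and $dA\neq0$, and the resulting singular point of $T$ is a corner.

Suppose that $n^-=0$. Where $B=0$, the differentials are dependent if and only if $\alpha_ay_a^2/\alpha_a'$ does not depend on $a$. This means that $\alpha_ay_a=\kappa\sigma_a\mu_a$, for some $\kappa\neq0$ and signs $\sigma_a$, in which case $\alpha_a'/y_a=\sigma_a\mu_a/\kappa$. Each of the equations $A=0$ and $B=0$ then says that $\sum\sigma_a\mu_a=0$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Consider an array of the form $m(i)=T(x_1,\dots,x_d)$, where $(x_a^+,x_a^-)=(z_a,z_a^{-1})$. It satisfies \eqref{eq:tame} with $\lambda_a(n)=\eps_a+\eps_a^{-1}$. Put $\delta_a=\eps_a^{-1}-\eps_a$. By \eqref{eq:cov}, an $I$-block has hyperdeterminant $\Det T_I\cdot\prod_{a\in I}\delta_a^{D/2}$, where the slice $T_I$ is expressed in the coordinates $x_a^\pm$. We evaluate this for the two shapes in the theorem.

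For $m(i)=\alpha z+\alpha'z^{-1}$, the blocks have hyperdeterminant
\begin{equation}\label{eq:N1}
N_{\{a,b\}}=\alpha\alpha'\delta_a\delta_b\quad(r=2),\qquad N_{\{a,b,c\}}=(\alpha\alpha'\delta_a\delta_b\delta_c)^2\quad(r=3).
\end{equation}

The arrays in (ii) come from the tensors \eqref{eq:star}. When $r=3$, each slice is a cube with two opposite entries equal to zero, and the other three pairs of opposite entries have products $\mu_1^2$, $\mu_2^2$, and $\mu_3^2$. Cayley's formula gives
\begin{equation}\label{eq:N2}
N_I=\Big(\sum_a\mu_a^4-2\sum_{a<b}\mu_a^2\mu_b^2\Big)\prod_{a\in I}\delta_a^2=\prod_{\pm,\pm}(\mu_1\pm\mu_2\pm\mu_3)\prod_{a\in I}\delta_a^2 .
\end{equation}
When $r=4$, the tensor is invariant under the flow of $\xi_1+\dots+\xi_4+2\xi_5$. So its slices at $(z_a,z_a^{-1})$ and at $(1,1)$ differ by diagonal matrices of determinant $1$, and all $I$-blocks have the same hyperdeterminant. The same argument with complex flow times, together with homogeneity, shows that one slice in direction $a$ with $x_a^+x_a^-\neq0$ is nondegenerate if and only if they all are. Hence, when all $\mu_a$ are nonzero, Lemma~\ref{lem:five} shows that all five numbers $N_I$ are nonzero precisely under the condition in (ii).

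It follows that every integer array listed in the theorem is a tame hypertiling, and it is clearly positive.

Conversely, let $\M$ be a positive tame hypertiling. By Lemmas~\ref{lem:paths}, \ref{lem:thue}, and~\ref{lem:units}, it has the form considered above, where $T$ is $r$-admissible and has nonnegative coefficients. Interchanging $x_a^+$ and $x_a^-$ replaces $\eps_a$ by its inverse. Theorem~\ref{thm:big} and Lemma~\ref{lem:small} therefore show that $\M$ has one of the two shapes, with all $\mu_a$ nonzero if $r=4$. The remaining conditions hold because each $N_I$ is nonzero.
\end{proof}

\section{Proof of Theorem~\ref{thmC}}\label{sec:C}

To deal with $r=4$ we use a theorem of Abrashkin \cite{Ab} and Fontaine \cite{Fo}: if $Y$ is smooth and proper over $\Z$, then $H^j(Y_\Q,\Omega^i)=0$ whenever $i\neq j$ and $i+j\leq3$. The case we need amounts to Tate's theorem that no elliptic curve over $\Q$ has good reduction everywhere, but two more orders come at no cost.

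\begin{lemma}\label{lem:fontaine}
No integer tensor of order $4$, $5$, or $6$ has hyperdeterminant $\pm1$.
\end{lemma}
\begin{proof}
Let $T$ be an integer tensor of order $r$, and suppose that its reduction modulo a prime $\ell$ has a singular point over $\overline{\mathbb{F}}_\ell$. Change bases over the Witt vectors of $\overline{\mathbb{F}}_\ell$ so that this point is given by the first basis vectors. The $r+1$ coefficients that involve at most one second basis vector are then divisible by $\ell$. Replacing them by zero gives a degenerate tensor in characteristic zero, so $\ell$ divides $\Det T$.

Now suppose that $\Det T=\pm1$, and write $T=pA+qB$ as before. By the previous paragraph, $Y=\{A=B=0\}\subset(\PP^1)^{r-1}$ is smooth and proper over $\Z$, of relative dimension $r-3$. Its generic fibre has a nonzero regular $(r-3)$-form. For $4\leq r\leq6$ this contradicts the theorem just quoted.
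\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
For $r=2$ we have the Fibonacci array. Theorem~\ref{thmB} excludes $r\geq5$, and Lemma~\ref{lem:fontaine} excludes $r=4$. If $r=3$ and $d\geq5$, then \eqref{eq:N1} applies. The number $\alpha\alpha'\delta_a\delta_b$ is the determinant of a 2-by-2 block, so it is a nonzero integer, and $\delta_c^2=t^2-4$ for some integer $t\geq3$. Hence $N_I\geq5$.

It remains to construct examples of type $(3,4)$. Let every $\eps_a$ equal $\eps=(3+\sqrt5)/2$, so that $\delta_a^2=5$. Let $\beta_1,\beta_2$ be a $\Z$-basis of $\Z[\eps]$ consisting of totally positive numbers, and put $\beta_3=\eps(\beta_1+\beta_2)$. Define
\[
m(i)=\tfrac15\Tr\big(\beta_1\eps^{n_1}+\beta_2\eps^{n_2}+\beta_3\eps^{n_3}\big),\qquad n_a=(i_1+\dots+i_4)-2i_a-2i_4 .
\]
The three exponents have the same parity, and $\eps\equiv-1$ modulo $\sqrt5$. So the sum in brackets is divisible by $\sqrt5$, and its trace is divisible by $5$. Thus $m(i)$ is a positive integer.

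This array has the shape in Theorem~\ref{thmB}(ii), with $\mu_a^2=\nu_a/25$, where $\nu_a$ is the norm of $\beta_a$. The norm of $x\beta_1+y\beta_2$ is the quadratic form $\nu_1x^2+(\nu_3-\nu_1-\nu_2)xy+\nu_2y^2$, which has discriminant $5$. By \eqref{eq:N2},
\[
N_I=\frac{5^3}{25^2}\big((\nu_3-\nu_1-\nu_2)^2-4\nu_1\nu_2\big)=1 .
\]
The set of numbers $\mu_a$ is unchanged by translations, reflections, and permutations of the coordinates. Taking $\beta_1=1$ and $\beta_2=\eps+h$, for $h=0,1,2,\dotsc$, gives $\nu_2=h^2+3h+1$. We therefore obtain infinitely many inequivalent arrays.
\end{proof}

Finally, we check the example \eqref{eq:fib}. By Binet's formula, it has the shape in Theorem~\ref{thmB}(ii) with $(\eps_1,\dots,\eps_4)=(\eps^{-1},\eps,\eps,\eps^{-1})$ and $(\mu_1,\mu_2,\mu_3)=(1/5,1/5,1/\sqrt5)$. Formula \eqref{eq:N2} gives $N_I=125\,(1/25-4/125)=1$.

\end{document}
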